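\documentclass[12pt,reqno]{amsart}
\allowdisplaybreaks[4]
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\newcommand{\bm}{\mathbf m}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The height and the slope of an arbitrary rogue wave]{The height and the slope of an arbitrary $n$th-order rogue wave for the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every $n$th-order rogue wave of the nonlinear Schr\"odinger equation on a background of height $c$ is shown to satisfy $|q_x|+|q|^2\cot N\alpha\le Nc^2\cot\alpha$, where $N=2n+1$ and $0<\alpha<\pi/N$. Each of these inequalities is sharp, and its extremal wave is unique up to symmetries. The limit $\alpha\to0$ gives the known height $(2n+1)c$, while $\alpha=\pi/2N$ gives the largest slope $Nc^2\cot(\pi/2N)$. A sharp family of this kind is obtained for finite-gap solutions with arbitrary spectrum, and it contains the amplitude bound of Bertola--Tovbis and Wright. In the opposite direction, every rogue wave of every order is proved to be higher than $\sqrt{11/3}\,c$.
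\end{abstract}

\maketitle

\noindent{\bf Keywords}: Rogue wave, Nonlinear Schr\"odinger equation, Darboux transformation, Finite-gap solution, Isoperimetric inequality

\section{Introduction}

The effect of an extreme wave, in an optical fiber or on water, depends on how high its envelope rises and on how abruptly it does so. The standard models of such waves are the rational rogue waves (RWs) of the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{NLS}
iq_t+q_{xx}+2|q|^2q=0 .
\end{equation}
The first of them is the Peregrine soliton \cite{peregrine}. An $n$th-order RW has $2n-2$ real parameters besides translations \cite{guo,ohta,dubard,he}, and it is called fundamental when these parameters gather it into one main peak. Explicit formulas with all the parameters have only recently reached $n=7$ \cite{conte}, so statements about the whole family need another approach.

On a background of height $c$, the central peak of the fundamental RW has height $(2n+1)c$. This was conjectured in \cite{aas} and proved in \cite{aca,gaillard}, and Wang, Yang, Wang and He \cite{wang} derived it by row operations in the $n$-fold Darboux transformation (DT). A formula for other seeds was given in \cite{chin}. The most general result of this type is due to Bertola and Tovbis \cite{bt} and to Wright \cite{wright}: a finite-gap solution with branch points $\lambda_j,\lambda_j^*$, $\im\lambda_j>0$, obeys the sharp bound
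\begin{equation}\label{BT}
|q|\le\sum_j\im\lambda_j .
\end{equation}
When $2n+1$ branch points merge at $ic$, this becomes $|q|\le(2n+1)c$. Recent papers extend \eqref{BT} to other equations \cite{wright2,wright3} and study solutions of maximal amplitude with random spectra \cite{gmm}. These results bound the height alone, and the bound is attained only at a crest, where the slope vanishes. They do not say how high a wave of given slope can be, how steep a RW can be, or how low.

This paper answers the first two questions exactly and gives a bound for the third. We show that \eqref{BT} is the endpoint of a one-parameter family of sharp inequalities between $q$ and $q_x$, valid for every spectrum. For RWs this yields the largest slope at every height, together with all the extremal waves. For $n\ge2$ the steepest RW turns out to be different from the highest one. We also prove that the height of every RW exceeds $\sqrt{11/3}\,c$, whatever its order and parameters. This last constant is not claimed to be optimal. We are not aware of earlier results of either kind.

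The method is to factor the Lax polynomial into linear quaternionic factors. The factors form a polygon in $\mathbb R^3$, whose chord gives $q$ and whose area gives $q_x$. Lax polynomials go back to \cite{ik} and are also the tool of \cite{wright,wright2}. The factorization is classical \cite{niven}. Its link with polygons is known in discrete geometry \cite{psw,izosimov,hss}; in particular, the chord and the area of a plane polygon appear as coefficients in \cite{izosimov}. The lower bound rests on space-time integrals, which were studied for RWs with other aims in \cite{aca,abcd}.

Section 2 describes all RWs by their Lax polynomials. Section 3 proves the inequality for an arbitrary spectrum. Section 4 gives the upper and lower bounds for RWs. A decay estimate and the conservation laws are verified in the appendix.

\section{The rogue waves generated by the DT and their Lax polynomials}

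An asterisk denotes complex conjugation. Quaternions are the real combinations of the unit matrix and
\[
\bi=\begin{pmatrix}0&i\\ i&0\end{pmatrix},\qquad
\bj=\begin{pmatrix}0&1\\ -1&0\end{pmatrix},\qquad
\bk=\begin{pmatrix}-i&0\\ 0&i\end{pmatrix}.
\]
We identify the span of $\bi,\bj,\bk$ with $\mathbb R^3$, so that $uv=-u\cdot v+u\times v$ for vectors. For $h=\xi+v$ put $\bar h=\xi-v$; then $h\bar h=\det h=\xi^2+|v|^2$. For a nonzero $\psi\in\mathbb C^2$ put $\tilde\psi=(-\psi_2^*,\psi_1^*)^T$. Given $\mu\in\mathbb C$, there is exactly one quaternion $h$ with $h\psi=\mu\psi$, and it satisfies $h\tilde\psi=\mu^*\tilde\psi$.

The Lax pair of \eqref{NLS} is $\psi_x=U\psi$, $\psi_t=V\psi$, where
\begin{equation}\label{UV}
U=\lambda\bk+Q,\qquad V=2\lambda U-|q|^2\bk-\bk Q_x,\qquad Q=(\im q)\,\bi+(\re q)\,\bj .
\end{equation}
Fix $\lambda_j=\xi_j+i\eta_j$ with $\eta_j>0$ $(j=1,\dots,N)$, not necessarily distinct, and set
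\[
R(\lambda)=\prod_{j=1}^N\big((\lambda-\xi_j)^2+\eta_j^2\big),\qquad \sigma=\sum_{j=1}^N\xi_j .
\]
Let $\mathcal W(R)$ be the set of polynomials
\[
W=\bk\lambda^N+W_1\lambda^{N-1}+\dots+W_N,\qquad W_l\in\mathbb R^3,\qquad \det W=R .
\]
This set is compact, because $|W(\lambda)|^2=R(\lambda)$ for real $\lambda$. Let $\mathcal S(R)$ be the set of smooth solutions of \eqref{NLS} on $\mathbb R^2$ that have a \emph{Lax polynomial}, namely a function $W(\lambda;x,t)\in\mathcal W(R)$ with
\begin{equation}\label{Lax}
W_x=[U,W],\qquad W_t=[V,W].
\end{equation}
For distinct $\lambda_j$ these are the finite-gap solutions, in the form used in \cite{ik,wright}. Repeated $\lambda_j$ give solitons, breathers and RWs. The set $\mathcal S(R)$ is invariant under translations and under multiplication by a constant phase.

Expand $w=W/\sqrt R=\bk+w_1\lambda^{-1}+w_2\lambda^{-2}+\cdots$. The relations $w\cdot w=1$ and $w_x=[U,w]$ give
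\begin{equation}\label{w12}
w_1=Q,\qquad 2w_2=-|q|^2\bk-\bk Q_x .
\end{equation}
Since $\sqrt R=\lambda^N(1-\sigma\lambda^{-1}+\cdots)$, it follows that
\begin{equation}\label{W12}
W_1=Q-\sigma\bk,\qquad Q_x=2\,\bk\times(W_2+\sigma Q),
\end{equation}
with $W_2=0$ if $N=1$. The next two lemmas are standard.

\begin{lemma}\label{flow}
Each element of $\mathcal W(R)$ is the value at the origin of a Lax polynomial of exactly one $q\in\mathcal S(R)$. If $R_l\to R$, then any pointwise limit of solutions $q_l\in\mathcal S(R_l)$ lies in $\mathcal S(R)$.
\end{lemma}

\begin{proof}
Put $X=\lambda w$ and $Y=2\lambda^2w$, and let a subscript $+$ denote the polynomial part. By \eqref{w12}, $U=X_+$ and $V=Y_+$. Hence \eqref{Lax} is a pair of autonomous ordinary differential equations for the coefficients of $W$, which gives uniqueness.

Conversely, define $U=X_+$ and $V=Y_+$. As $X$ and $Y$ commute with $W$, the right sides of \eqref{Lax} have degree less than $N$. Both flows preserve $\det W$, so they are global. Along them
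\[
U_t-V_x+[U,V]=[Y_+,X]_+-[X_+,Y]_++[X_+,Y_+]=-[X,Y]_+=0 .
\]
Thus the flows commute, and $Q=w_1$ defines a solution of \eqref{NLS}. For the last assertion, take a convergent subsequence of the Lax polynomials at the origin and use continuous dependence on the data.
\end{proof}

\begin{lemma}\label{factor}
A monic quaternionic polynomial $M$ with $\det M=R$ can be written as
\begin{equation}\label{M}
M=(\lambda-h_1)\cdots(\lambda-h_N),\qquad h_j=\xi_j+v_j,\qquad v_j\in\mathbb R^3,\quad |v_j|=\eta_j .
\end{equation}
\end{lemma}

\begin{proof}
Take $\chi\ne0$ with $M(\lambda_N)\chi=0$, and define $h_N$ by $h_N\chi=\lambda_N\chi$. Divide $M$ on the right by $\lambda-h_N$. The remainder is a quaternion that annihilates $\chi$, so it is zero. Repeat with the quotient.
\end{proof}

We now recall the DT \cite{ms}. Let $\psi\neq0$ solve the Lax pair at $\lambda=\mu$, where $\im\mu>0$, and let $H$ be the quaternion with $H\psi=\mu\psi$. The matrix $T=\lambda-H$ carries the Lax pair of $q$ to that of
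\begin{equation}\label{DT}
q+4\im\mu\,\frac{\psi_1\psi_2^*}{|\psi|^2}.
\end{equation}
Since $\overline T=(\det T)T^{-1}$ and $\det T=(\lambda-\mu)(\lambda-\mu^*)$, a Lax polynomial $W$ of $q$ is carried to the Lax polynomial $TW\overline T$.

The seed is $q^{[0]}=ce^{2ic^2t+i\theta}$ with $c>0$ and a real constant $\theta$. Its Lax polynomial is $U$. A seed with wavenumber $a$ is reduced to this one by a Galilean transformation, which preserves heights and replaces $q_x$ by $q_x-iaq$ in Section 4.

Let $\mathcal R_n$ be the set of all pointwise limits of $n$-fold DTs of a seed as $\mu_1,\dots,\mu_n\to ic$, with arbitrary eigenfunctions. It contains the $n$th-order RWs with all their parameters \cite{guo,he}, among them the fundamental RW of \cite{wang}. It also contains their degenerations.

\begin{lemma}\label{class}
We have $\mathcal R_n=\mathcal S\big((\lambda^2+c^2)^{2n+1}\big)$. Each member is obtained from a seed by $n$ DTs with $\mu=ic$.
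\end{lemma}

\begin{proof}
The inclusion $\subset$ follows from Lemma \ref{flow}. For the rest we use induction on $n$. If $n=0$, then $W=U$ and $q$ is a seed. Let $n\ge1$, and let $W$ be the Lax polynomial at the origin. We claim that some $\chi\neq0$ satisfies
\[
W(ic)\chi=0,\qquad W(ic)\mathbb C^2\subset\mathbb C\chi,\qquad W_\lambda(ic)\chi\in\mathbb C\chi .
\]
If $W(ic)=0$, take an eigenvector of $W_\lambda(ic)$. Otherwise let $\chi$ span the kernel of $W(ic)$. The identity $W^2=-R$ gives $W^2=0$ and $WW_\lambda+W_\lambda W=0$ at $ic$, and the claim follows.

Define $H$ by $H\chi=-ic\chi$, so that $\overline H=-H$. Then $ic-H$ has range $\mathbb C\chi$, and $ic+H$ annihilates $\chi$. Hence $(\lambda+H)W(\lambda-H)$ has a double zero at $ic$. It therefore equals $(\lambda^2+c^2)^2\widehat W$ for some $\widehat W\in\mathcal W\big((\lambda^2+c^2)^{2n-1}\big)$, and so
\begin{equation}\label{reduce}
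W=(\lambda-H)\widehat W(\lambda+H).
\end{equation}
Take the solution determined by $\widehat W$, and apply the DT with $\mu=ic$ whose quaternion at the origin is $H$. By Lemma \ref{flow} the result is the solution determined by $W$.
\end{proof}

Write $\mathcal O^s$ for the smooth functions whose derivatives of each order $l\ge0$ are $O\big((|x|+|t|)^{s-l}\big)$ at infinity. The familiar decay of RWs takes the following form, which is proved in the appendix.

\begin{lemma}\label{decay}
If $q\in\mathcal R_n$, then $qe^{-2ic^2t}-u_\infty\in\mathcal O^{-1}$ for a constant $u_\infty$ of modulus $c$.
\end{lemma}

\section{The sharp inequality between the height and the slope}

For $0<A<\pi$ define
\begin{equation}\label{B}
B(A)=\min\Big\{\sum_{j=1}^N\big(\eta_j^2\cot\alpha_j+\xi_j^2\tan\alpha_j\big):\ 0<\alpha_j\le\frac\pi2,\ \ \sum_{j=1}^N\alpha_j\le A\Big\}.
\end{equation}
Here $\xi^2\tan(\pi/2)$ means $0$ if $\xi=0$ and $+\infty$ otherwise. The minimum exists, since the sum is lower semicontinuous and tends to $+\infty$ when some $\alpha_j\to0$.

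\begin{theorem}\label{general}
For every $A\in(0,\pi)$ and every $q\in\mathcal S(R)$,
\begin{equation}\label{main}
\re q_x+(\re q)^2\cot A\le B(A)
\end{equation}
at all $(x,t)$. For every $R$ and every $A$, equality is attained by some $q\in\mathcal S(R)$. In particular, the largest value of $|q_x|$ on $\mathcal S(R)$ is $B(\pi/2)$.
\end{theorem}

At a point where $q\neq0$, a constant phase makes $q$ equal to $|q|$ or to $-|q|$. Thus \eqref{main} implies
\[
\big|\partial_x|q|\big|+|q|^2\cot A\le B(A).
\]
Take $\alpha_j=A\eta_j/\sum_l\eta_l$ in \eqref{B}, multiply by $A$ and let $A\to0$. This recovers \eqref{BT}.

\medskip
\noindent{\bf Proof of Theorem \ref{general}:} There are four steps. The first two turn \eqref{main} into an isoperimetric inequality for a polygon. The last two construct the extremal polygon and show that it comes from a solution.

\subsection*{Step 1: Express $q$ and $q_x$ by a polygon}
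Fix $(x,t)$ and factor $M=-\bk W$ as in \eqref{M}. Compare the vector parts of the coefficients of $\lambda^{N-1}$ and $\lambda^{N-2}$. This gives
\[
\bk\times W_1=\sum_jv_j,\qquad -\bk\times W_2=\sum_{j<l}v_j\times v_l+\sum_j(\sigma-\xi_j)v_j .
\]
By \eqref{W12},
\begin{equation}\label{polygon}
\bk\times Q=\sum_jv_j,\qquad Q_x=2\sum_j\xi_jv_j-2\sum_{j<l}v_j\times v_l .
\end{equation}
Write $v_j=(\re\zeta_j)\,\bi+p_j\,\bj+(\im\zeta_j)\,\bk$ with $\zeta_j\in\mathbb C$ and $p_j\in\mathbb R$. Then $|\zeta_j|^2+p_j^2=\eta_j^2$, and \eqref{polygon} yields
\begin{equation}\label{coords}
\sum_j\zeta_j=-\re q,\qquad \sum_jp_j=\im q,\qquad
\re q_x=2\sum_j\xi_jp_j+2\sum_{j<l}\im(\zeta_j^*\zeta_l).
\end{equation}

\subsection*{Step 2: Bound the area of the polygon}
Let $\alpha_j$ satisfy the constraints in \eqref{B}. Put $A_l=\alpha_1+\dots+\alpha_l$, $A_0=0$ and $Z_l=\zeta_1+\dots+\zeta_l$. For $l\ge2$,
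\begin{multline}\label{square}
|Z_{l-1}|^2\cot A_{l-1}+|\zeta_l|^2\cot\alpha_l-|Z_l|^2\cot A_l-2\im(Z_{l-1}^*\zeta_l)\\
=\frac{\big|Z_{l-1}e^{iA_l}\sin\alpha_l-\zeta_l\sin A_{l-1}\big|^2}{\sin A_{l-1}\sin\alpha_l\sin A_l}\ \ge 0 .
\end{multline}
To check this, expand both squares and use $\cot a-\cot(a+b)=\sin b/(\sin a\sin(a+b))$. It is a form of the Neuberg--Pedoe inequality for triangles \cite{pedoe}. Summation over $l$ gives
\begin{equation}\label{area}
2\sum_{j<l}\im(\zeta_j^*\zeta_l)+|Z_N|^2\cot A_N\le\sum_j|\zeta_j|^2\cot\alpha_j .
\end{equation}
By induction on $l$, all the squares in \eqref{square} vanish if and only if there is $\gamma\in\mathbb C$ with
\begin{equation}\label{arc}
\zeta_l=\gamma\sin\alpha_l\,e^{i(A_{l-1}+A_l)},\qquad Z_l=\gamma\sin A_l\,e^{iA_l}\qquad(l=1,\dots,N).
\end{equation}
We also have
\begin{equation}\label{amgm}
2\xi_jp_j\le\xi_j^2\tan\alpha_j+p_j^2\cot\alpha_j,\qquad |Z_N|^2\cot A\le|Z_N|^2\cot A_N .
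\end{equation}
Combining \eqref{coords}, \eqref{area} and \eqref{amgm} proves \eqref{main}.

\subsection*{Step 3: Construct an extremal polygon}
Now let $\alpha_j$ be a minimizer in \eqref{B}. The constraints are linear, so there is a Lagrange multiplier $d^2$, with $d\ge0$, for the constraint $A_N\le A$. It vanishes if $A_N<A$, and
\[
\frac{\eta_j^2}{\sin^2\alpha_j}-\frac{\xi_j^2}{\cos^2\alpha_j}=d^2\quad\text{if }\alpha_j<\frac\pi2,
\qquad\qquad \xi_j=0,\ \ \eta_j\ge d\quad\text{if }\alpha_j=\frac\pi2 .
\]
Set $p_j=\xi_j\tan\alpha_j$ in the first case and $p_j=(\eta_j^2-d^2)^{1/2}$ in the second. In both cases
\begin{equation}\label{kkt}
p_j^2+d^2\sin^2\alpha_j=\eta_j^2,\qquad p_j\cos\alpha_j=\xi_j\sin\alpha_j .
\end{equation}
Define $\zeta_j$ by \eqref{arc} with $\gamma=de^{-iA_N}$. The resulting vectors $v_j$ have lengths $\eta_j$, and they give equality in \eqref{area} and \eqref{amgm}. Let $M$ be the product \eqref{M} formed with them.

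\subsection*{Step 4: Realize the polygon by a solution}
We must show that $\bk M\in\mathcal W(R)$, which means that $M$ has no $\bk$-component. This is clear if $d=0$, because all $h_j$ then lie in $\mathbb R+\mathbb R\bj$. Let $d>0$. Put $\be(\theta)=\bi\cos\theta+\bk\sin\theta$ and
\[
\be_j=\be(2A_j-A_N),\qquad \bm_j=\be(A_{j-1}+A_j-A_N).
\]
Then
\[
v_j=p_j\bj+d\sin\alpha_j\,\bm_j,\qquad
\be_j+\be_{j-1}=2\cos\alpha_j\,\bm_j,\qquad
\be_j-\be_{j-1}=2\sin\alpha_j\,\bm_j\times\bj .
\]
Together with \eqref{kkt}, these relations give
\begin{align*}
h_j\bj-\bj h_j&=d(\be_j-\be_{j-1}),\\
h_j\be_j-\be_{j-1}h_j&=2(\xi_j\sin\alpha_j-p_j\cos\alpha_j)\,\bm_j\times\bj=0 .
\end{align*}
Therefore $(\lambda-h_j)(\lambda\bj+d\be_j)=(\lambda\bj+d\be_{j-1})(\lambda-h_j)$ for every $j$, and hence
\[
M(\lambda\bj+d\be_N)=(\lambda\bj+d\be_0)M .
\]
The scalar part of this equation says that the vector part of $M$ is orthogonal to $\be_N-\be_0=2\sin A_N\,\bk$. So $\bk M\in\mathcal W(R)$. Lemma \ref{flow} provides a solution with this Lax polynomial at the origin, and by Steps 1 and 3 it gives equality in \eqref{main}. The last assertion of the theorem follows from $A=\pi/2$ and phase invariance. \qed

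\section{The height of an arbitrary $n$th-order RW}

In this section $n\ge1$ and $N=2n+1$. For $0<\alpha<\pi/N$ put
\[
h(\alpha)=c\,\frac{\sin N\alpha}{\sin\alpha},\qquad
s(\alpha)=c^2\,\frac{N\sin2\alpha-\sin2N\alpha}{2\sin^2\alpha}.
\]
The function $h$ decreases from $Nc$ to $0$.

\begin{theorem}\label{upper}
Let $q\in\mathcal R_n$ and $0<\alpha<\pi/N$. At every point
\begin{equation}\label{law}
|q_x|+|q|^2\cot N\alpha\le Nc^2\cot\alpha .
\end{equation}
Up to a constant phase and the reflection $x\to-x$, exactly one member of $\mathcal R_n$ gives equality at the origin, and there $|q|=h(\alpha)$ and $|q_x|=s(\alpha)$. Thus $s(\alpha)$ is the largest slope at height $h(\alpha)$, and
\begin{equation}\label{steepest}
\max_{q\in\mathcal R_n}\ \max_{x,t}|q_x|=(2n+1)\,c^2\cot\frac{\pi}{4n+2}.
\end{equation}
The limiting bound $|q|\le(2n+1)c$ is attained only by the fundamental RW, up to translations and a constant phase, and only at its center.
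\end{theorem}

For $\alpha<\pi/2N$, the theorem also says that $h(\alpha)$ is the greatest height at which an $n$th-order RW can have slope $s(\alpha)$.

\begin{proof}
By Lemma \ref{class}, Section 3 applies with $\xi_j=0$ and $\eta_j=c$. Choose the phase so that $q_x\ge0$ at the given point, and take all $\alpha_j=\alpha$. From \eqref{coords} and \eqref{area},
\[
|q_x|+|q|^2\cot N\alpha\le Nc^2\cot\alpha-\Big[\cot\alpha\sum_jp_j^2-\cot N\alpha\Big(\sum_jp_j\Big)^2\Big].
\]
We have $(\sum p_j)^2\le N\sum p_j^2$. Also $\cot\alpha>\max(0,N\cot N\alpha)$, because $\theta\cot\theta$ decreases on $(0,\pi)$. Hence the bracket is positive unless all $p_j$ vanish, and \eqref{law} follows.

Equality requires $p_j=0$ and \eqref{arc}. Since $|\zeta_j|=c$ and $Z_N$ is real, this means
\begin{equation}\label{regular}
\zeta_j=\pm c\,e^{i(2j-1-N)\alpha}\qquad(j=1,\dots,N),
\end{equation}
with a common sign. Then $|q|=|Z_N|=h(\alpha)$, and \eqref{law} gives $|q_x|=s(\alpha)$. The plus sign is realized by Step 4 with $d=c/\sin\alpha$. The symmetry $q(x,t)\to-q(-x,t)$ sends $W$ to $-W(-\lambda;-x,t)$ and exchanges the two signs. Uniqueness now follows from Lemma \ref{flow}. The choice $\alpha=\pi/2N$ gives \eqref{steepest}.

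Finally, $|q|=|\sum v_j|\le Nc$ by \eqref{polygon}, with equality only if every $v_j$ equals $\bk\times Q/N$. In that case $W$ is determined by the value of $q$, so the solution is unique up to a phase. The fundamental RW has $|q(0,0)|=Nc$ by \cite{wang}, so it is this solution. If it reached $Nc$ at a second point, uniqueness would make $|q|$ invariant under a nonzero translation, contrary to Lemma \ref{decay}.
\end{proof}

For $n=1$, formula \eqref{steepest} gives $3\sqrt3\,c^2$, which is the largest slope of the Peregrine soliton. The higher orders behave differently.

\medskip
\noindent{\bf Remark.} \emph{For $n\ge2$ the fundamental RW never gives equality in \eqref{law}. In particular, the highest RW is not the steepest.}

To see this, take $c=1$. When $W(i)\ne0$, its kernel determines $H$ in \eqref{reduce}, and hence determines $\widehat W$. At its center the fundamental RW has
\[
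W=\bk(\lambda-v)^N=(\lambda+v)\,\bk(\lambda-v)^{N-2}\,(\lambda-v),\qquad v\perp\bk .
\]
So it is a DT of the fundamental RW of order $n-1$. Moreover $W(i)\neq0$ at the center, and hence everywhere by \eqref{Lax}. The polygon \eqref{regular} satisfies $\bk v_1=-v_N\bk$, so the reduction \eqref{reduce} removes its first and last edges. Equality at order $n$ would therefore force equality for the fundamental RWs of orders $1$ and $2$, at the same point and with the same $\alpha<\pi/5$.

At order $1$, the product $q^*q_x$ is then real and nonzero, which for the Peregrine soliton requires $t=0$. On this line, with $y=4x^2$ and up to a common phase, the two waves are \cite{aas,conte}
\[
\frac{3-y}{1+y},\qquad \frac{45-45y-9y^2+y^3}{9+27y+3y^2+y^3}.
\]
They must equal $\pm\sin3\alpha/\sin\alpha$ and $\pm\sin5\alpha/\sin\alpha$ with the same sign. The first condition gives the plus sign and $y=\tan^2\alpha$. The second then reduces to $y^2(3-y)=0$, which is impossible for $0<\alpha<\pi/5$.

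\medskip
We turn to the lower bound, which does not depend on the order.

\begin{theorem}\label{lower}
Every $q\in\mathcal R_n$ other than a plane wave satisfies
\[
\max_{x,t}|q(x,t)|>\sqrt{11/3}\;c .
\]
\end{theorem}

\noindent{\bf Proof:} There are three steps. The idea is to combine the conservation laws into one identity for the cube of the intensity.

\subsection*{Step 1: List the conservation laws}
By scaling take $c=1$. Put $u=qe^{-2it}$ and
\[
\rho=|u|^2-1,\qquad f=\im(u^*u_x),\qquad g=|u_x|^2,\qquad m=\im(u_x^*u_{xx}).
\]
Then $iu_t+u_{xx}+2\rho u=0$. This equation and Lemma \ref{decay} give $\rho,f\in\mathcal O^{-2}$ and $g,m,|u_{xx}|^2\in\mathcal O^{-4}$. These bounds justify all the integrations below. As verified in the appendix,
\begin{equation}\label{laws}
\rho_t=-2f_x,\qquad f_t=-\Pi_x,\qquad (m-3\rho f)_t=-\Phi_x,
\end{equation}
where
\begin{align*}
\Pi&=2g-\rho^2-2\rho-\tfrac12\rho_{xx},\\
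\Phi&=2|u_{xx}|^2-\tfrac12g_{xx}-3f^2-3\rho\Pi-\rho^3-3\rho^2-\tfrac34\rho_x^2 .
\end{align*}
In addition, the integrals
\begin{equation}\label{energies}
\int(g-\rho^2)\,dx,\qquad \int\big(|u_{xx}|^2-6f^2-\tfrac52\rho_x^2+2\rho^3+6\rho^2\big)\,dx
\end{equation}
do not depend on $t$.

\subsection*{Step 2: Integrate over the plane}
Write $\av F=\iint F\,dx\,dt$. The integrals \eqref{energies} are $O(|t|^{-3})$ as $|t|\to\infty$, so they vanish. Hence
\begin{equation}\label{id1}
\av g=\av{\rho^2},\qquad \av{|u_{xx}|^2}=6\av{f^2}+\tfrac52\av{\rho_x^2}-2\av{\rho^3}-6\av{\rho^2}.
\end{equation}
Let $r=\int_{-\infty}^x\rho\,dx$, so that $r_t=-2f$. By \eqref{laws},
\[
\frac{d}{dt}\int rf\,dx=\int(\rho\Pi-2f^2)\,dx,\qquad
\frac{d}{dt}\int x(m-3\rho f)\,dx=\int\Phi\,dx .
\]
The two differentiated integrals are $O(t^{-2})$. Therefore
\begin{equation}\label{id2}
\av{\rho\Pi}=2\av{f^2},\qquad \av\Phi=0 .
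\end{equation}

\subsection*{Step 3: Eliminate the derivatives}
Since $u^*u_x=\frac12\rho_x+if$, we have $\rho g=f^2+\frac14\rho_x^2-g$. Thus
\[
\av{\rho\Pi}=2\av{f^2}+\av{\rho_x^2}-2\av g-\av{\rho^3}-2\av{\rho^2},
\]
and the first identities in \eqref{id1} and \eqref{id2} give
\begin{equation}\label{id3}
\av{\rho_x^2}=\av{\rho^3}+4\av{\rho^2}.
\end{equation}
By \eqref{id2} we also have
\[
2\av{|u_{xx}|^2}=9\av{f^2}+\av{\rho^3}+3\av{\rho^2}+\tfrac34\av{\rho_x^2}.
\]
Substituting \eqref{id1} and \eqref{id3} leaves
\begin{equation}\label{cube}
\big\langle\rho^2\big(\rho-\tfrac83\big)\big\rangle=4\av{f^2}\ge0 .
\end{equation}
Suppose that $\rho\le8/3$ everywhere. By \eqref{cube}, $\rho$ takes only the values $0$ and $8/3$. It is continuous and decays, so $\rho\equiv0$. Then $u_x\equiv0$ by \eqref{id1}, and $q$ is a plane wave. In every other case $|q|^2=1+\rho>11/3$ somewhere. \qed

\medskip
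The Peregrine soliton shows that the best constant in Theorem \ref{lower} is at most $3$. Whether it equals $3$ is left open.

\section*{Appendix}

\subsection*{Proof of Lemma \ref{decay}}
Take $c=1$, $u=qe^{-2it}$, $z=x+2it$ and $\sigma_3=\mathrm{diag}(1,-1)$. Replace $\psi$ by $e^{-it\sigma_3}\psi$, and form $Q$ from $u$. At $\lambda=i$ the Lax pair becomes $d\psi=\Omega\psi$, where
\[
\Omega=(\sigma_3+Q)\,dz-\big((|u|^2-1)\bk+\bk Q_x\big)\,dt,\qquad
\Omega+\Omega^\dagger=2\sigma_3\,dx+4iQ\,dt .
\]
By Lemma \ref{class} it suffices to follow a chain of DTs with $\mu=i$. We show that each member of the chain has, for some $l\ge0$, an eigenfunction $\varphi$ such that for large $|z|$
\begin{equation}\label{ind}
u-u_\infty\in\mathcal O^{-1},\qquad \varphi-z^{-l}\omega\in\mathcal O^{-l-1}.
\end{equation}
Here $|u_\infty|=1$, and $\omega$ is a nonzero constant multiple of $(u_\infty,-1)^T$. The case $l=0$ is the plane wave, with $\varphi=\omega$.

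Assume \eqref{ind}. Any eigenfunction has the form $\psi=b\varphi+\beta\tilde\varphi/|\varphi|^2$, where $\beta=\det(\varphi,\psi)$ is constant and $b=\varphi^\dagger\psi/|\varphi|^2$. Differentiation gives
\[
db=\beta\,\frac{\varphi^\dagger(\Omega+\Omega^\dagger)\tilde\varphi}{|\varphi|^4}.
\]
Suppose first that $\beta\ne0$. We have $Q_\infty\tilde\omega=\sigma_3\tilde\omega$ and $\omega^\dagger\sigma_3\tilde\omega\neq0$. So $db$ is a nonzero multiple of $z^{2l}dz$ plus a form with coefficients in $\mathcal O^{2l-1}$, and this remainder is absent when $l=0$. Integration along rays gives $b-\kappa z^{2l+1}\in\mathcal O^{2l}$ with $\kappa\neq0$. Hence $\psi-\kappa z^{l+1}\omega\in\mathcal O^{l}$.

By \eqref{DT} the new solution differs from $-u_\infty$ by an element of $\mathcal O^{-1}$. It has the eigenfunction $\tilde\psi/|\psi|^2$, which is a constant multiple of $T(i)\varphi$. This eigenfunction satisfies \eqref{ind} with $l+1$ and $-u_\infty$ in place of $l$ and $u_\infty$.

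Suppose now that $\beta=0$, so that $\psi$ is a multiple of $\varphi$. For $l=0$ the DT gives the plane wave $-u$. For $l\ge1$, formula \eqref{DT} shows that it undoes the DT by which $u$ and $\varphi$ were produced. In both cases \eqref{ind} persists. \qed

\subsection*{The conservation laws in Theorem \ref{lower}}
These are the first five conservation laws of the NLS equation \cite{zs}, arranged so that the densities and fluxes vanish on the background. From $u_t=i(u_{xx}+2\rho u)$ and
\[
u^*u_x=\tfrac12\rho_x+if,\qquad u^*u_{xx}=\tfrac12\rho_{xx}-g+if_x,\qquad u_x^*u_{xx}=\tfrac12g_x+im,
\]
direct differentiation gives $\rho_t=-2f_x$, $f_t=-\Pi_x$ and
\[
g_t=-2m_x+4\rho_xf,\qquad m_t=-\big(2|u_{xx}|^2-\tfrac12g_{xx}\big)_x+6\rho_xg .
\]
Consequently
\begin{align*}
(g-\rho^2)_t&=(4\rho f-2m)_x,\\
(\rho f)_t&=2\rho_xg-\big(f^2+\rho\Pi+\tfrac13\rho^3+\rho^2+\tfrac14\rho_x^2\big)_x .
\end{align*}
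This proves \eqref{laws} and the conservation of the first integral in \eqref{energies}.

For the second integral, the imaginary part of $(u^*u_x)(u_x^*u_{xx})=g\,u^*u_{xx}$ gives $\rho_xm=2gf_x-fg_x$. Therefore
\begin{gather*}
\frac d{dt}\int|u_{xx}|^2dx=\int(8\rho_xm+4\rho_{xx}f_x)\,dx=\int(24g+4\rho_{xx})f_x\,dx,\\
\frac d{dt}\int f^2dx=2\int\Pi f_x\,dx,\qquad
\frac d{dt}\int\rho_x^2\,dx=4\int\rho_{xx}f_x\,dx,\\
\frac d{dt}\int(2\rho^3+6\rho^2)\,dx=-\int(12\rho^2+24\rho)f_x\,dx .
\end{gather*}
With the weights $1,-6,-\frac52,1$, the right sides add up to zero by the definition of $\Pi$.

\begin{thebibliography}{99}
\bibitem{peregrine} D. H. Peregrine, Water waves, nonlinear Schr\"odinger equations and their solutions, J. Austral. Math. Soc. Ser. B 25 (1983) 16--43.
\bibitem{guo} B. Guo, L. Ling, Q. P. Liu, Nonlinear Schr\"odinger equation: generalized Darboux transformation and rogue wave solutions, Phys. Rev. E 85 (2012) 026607.
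\bibitem{ohta} Y. Ohta, J. Yang, General high-order rogue waves and their dynamics in the nonlinear Schr\"odinger equation, Proc. R. Soc. A 468 (2012) 1716--1740.
\bibitem{dubard} P. Dubard, V. B. Matveev, Multi-rogue waves solutions: from the NLS to the KP-I equation, Nonlinearity 26 (2013) R93--R125.
\bibitem{he} J. S. He, H. R. Zhang, L. H. Wang, K. Porsezian, A. S. Fokas, Generating mechanism for higher-order rogue waves, Phys. Rev. E 87 (2013) 052914.
\bibitem{conte} R. Conte, Explicit higher order rational rogue waves of the nonlinear Schr\"odinger equation, arXiv:2607.23151.
\bibitem{aas} N. Akhmediev, A. Ankiewicz, J. M. Soto-Crespo, Rogue waves and rational solutions of the nonlinear Schr\"odinger equation, Phys. Rev. E 80 (2009) 026601.
\bibitem{aca} A. Ankiewicz, P. A. Clarkson, N. Akhmediev, Rogue waves, rational solutions, the patterns of their zeros and integral relations, J. Phys. A 43 (2010) 122002.
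\bibitem{gaillard} P. Gaillard, Other $2N-2$ parameters solutions of the NLS equation and $2N+1$ highest amplitude of the modulus of the $N$th order AP breather, J. Phys. A 48 (2015) 145203.
\bibitem{wang} L. Wang, C. Yang, J. Wang, J. He, The height of an $n$th-order fundamental rogue wave for the nonlinear Schr\"odinger equation, Phys. Lett. A 381 (2017) 1714--1718.
\bibitem{chin} S. A. Chin, O. A. Ashour, S. N. Nikoli\'c, M. R. Beli\'c, Peak-height formula for higher-order breathers of the nonlinear Schr\"odinger equation on non-uniform backgrounds, arXiv:1611.02753.
\bibitem{bt} M. Bertola, A. Tovbis, Maximal amplitudes of finite-gap solutions for the focusing nonlinear Schr\"odinger equation, Comm. Math. Phys. 354 (2017) 525--547.
\bibitem{wright} O. C. Wright, Sharp upper bound for amplitudes of hyperelliptic solutions of the focusing nonlinear Schr\"odinger equation, Nonlinearity 32 (2019) 1929.
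\bibitem{wright2} O. C. Wright, Sharp upper bound for amplitudes of finite-gap solutions of the modified Korteweg--de Vries equation, arXiv:2607.01348.
\bibitem{wright3} O. C. Wright, Maximal densities of finite-gap solutions of the sine-Gordon equation, arXiv:2607.03555.
\bibitem{gmm} A. Gkogkou, G. Mazzuca, K. D. T-R McLaughlin, Painlev\'e universality classes for the maximal amplitude solution of the focusing nonlinear Schr\"odinger equation with randomness, arXiv:2602.05101.
\bibitem{ik} A. R. Its, V. P. Kotlyarov, Explicit formulas for solutions of the nonlinear Schr\"odinger equation, Dokl. Akad. Nauk Ukrain. SSR Ser. A (1976), no. 11, 965--968.
\bibitem{niven} I. Niven, Equations in quaternions, Amer. Math. Monthly 48 (1941) 654--661.
\bibitem{psw} U. Pinkall, B. Springborn, S. Wei{\ss}mann, A new doubly discrete analogue of smoke ring flow and the real time simulation of fluid flow, arXiv:0708.0979.
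\bibitem{izosimov} A. Izosimov, Polygon recutting as a cluster integrable system, arXiv:2201.12503.
\bibitem{hss} T. Hoffmann, J. Steinmeier, G. Szewieczek, Discrete curve theory in space forms: planar elastic and area-constrained elastic curves, arXiv:2501.13477.
\bibitem{abcd} A. Ankiewicz, A. P. Bassom, P. A. Clarkson, E. Dowie, Conservation laws and integral relations for the Boussinesq equation, arXiv:1611.09505.
\bibitem{ms} V. B. Matveev, M. A. Salle, Darboux Transformations and Solitons, Springer, Berlin, 1991.
\bibitem{pedoe} D. Pedoe, An inequality for two triangles, Proc. Cambridge Philos. Soc. 38 (1942) 397--398.
\bibitem{zs} V. E. Zakharov, A. B. Shabat, Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media, Sov. Phys. JETP 34 (1972) 62--69.
\end{thebibliography}

\end{document}
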